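\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\eqd}{\stackrel{d}{=}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{Identification of the association between principal strata\\ when the outcome model is unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two potential values of an intermediate variable are never observed together, yet principal stratification analyses often estimate their correlation through an outcome model. Wu and Antonelli proved that this is consistent when the strata are bivariate normal, principal ignorability fails, and every other parameter is known. We keep their linear outcome model, treat all of its parameters as unknown, and allow any distribution of the strata with finite nonsingular covariance. We determine the exact identification region, and hence when the correlation is point identified. When ignorability fails in both arms, and apart from explicit exceptions involving normal components, the only ambiguity comes from affine symmetries of the strata distribution. The region is then finite unless that distribution is elliptical, and it is a single point if there is no symmetry. We also treat failure in one arm, prove posterior consistency whenever the correlation is identified, and give conditions for root-$n$ estimation. Finally, we extend the identification results to outcome errors of unknown distribution.
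\end{abstract}

\section{Introduction}

Principal stratification \cite{FR} compares potential outcomes among units that share both potential values of an intermediate variable. Each unit reveals one of these values, so randomization determines their marginal distributions and leaves their association open. This is a serious obstacle for continuous intermediates such as compliance proportions or biomarkers.

One response is to assume principal ignorability and fix a copula \cite{LJD}. Another is to use auxiliary variables \cite{JD}. A third is to bound the causal effects under limited departures from ignorability, for which sharp results have recently been obtained with binary intermediates \cite{CHL,PLY}. We study a fourth approach, in which the outcome depends on both potential intermediates and the association is estimated together with the regression coefficients. Bartolucci and Grilli \cite{BG} took this approach with a copula model, and Schwartz, Li and Mealli \cite{SLM} with a Dirichlet process mixture.

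Wu and Antonelli \cite{WA} examined the approach in a linear model with normal strata. Their Theorem 1 shows that the posterior mode of the correlation $\rho$ is consistent if principal ignorability fails and all other parameters are known. They also show that those parameters cannot be learned in their model without further constraints, and conclude that richer models face the same difficulty. Antonelli et al.\ \cite{AWM} identify both the outcome model and the association when the treatment is continuous and the strata follow a Gaussian process, and they contrast this with the negative result for binary treatments.

Our first contribution is to remove both the known parameters and the normal strata from Theorem 1 of \cite{WA}. The treatment remains binary and no auxiliary variable is used. We find the exact identification region for every strata distribution with finite nonsingular covariance (Theorems \ref{thm:main} and \ref{thm:exact}). A larger model inherits the failure of identification at normal distributions, but that failure turns out to reflect their symmetry. For example, if ignorability fails in both arms and the strata fill a rectangle with asymmetric margins, then every parameter is identified, whatever the copula. Our second contribution is posterior consistency and root-$n$ estimation with the outcome model unknown (Theorems \ref{thm:post} and \ref{thm:rate}). Our third is to drop normality of the outcome errors for two classes of strata distributions (Theorems \ref{thm:lines} and \ref{thm:rect}).

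The idea that nonnormality can identify a latent linear structure goes back at least to Reiers{\o}l \cite{Re}; see \cite{BM} for several mismeasured regressors and \cite{Sh} for unmeasured confounding. Identically distributed linear forms govern identification in unlinked regression, where elliptical distributions produce a continuum of solutions \cite{BSS}, and the same kind of set appears in Theorem \ref{thm:main}(b). In those regression problems a single sample records all the regressors, possibly with error. Here no sample records both potential intermediates.

\section{Notation and existing results}

\subsection{Notation and estimands}

Let $T\in\{0,1\}$ be the treatment, and let $S(t)$ and $Y(t)$ be the potential intermediate and outcome. The principal stratum is $U=(S(0),S(1))^T$. We observe $n$ independent copies of $(T,S(T),Y(T))$, denoted by $\mathcal D$. Treatment is independent of the potential variables, and $0<P(T=1)<1$. The estimands are the correlation $\rho$ of $S(0)$ and $S(1)$, and the principal causal effects
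\[
PCE(u)=E\{Y(1)-Y(0)\mid U=u\}.
\]
Two parameter values are \emph{equivalent} if they give the same distribution of the observed data. The \emph{identification region} of a quantity is its range over the values equivalent to the truth. The quantity is \emph{identified} if this region is a point.

\subsection{The linear outcome model}

The outcome model of \cite{WA} is
\begin{equation}\label{eq:model}
Y(t)=\lambda_t+\beta_t^TU+\epsilon_t,\qquad \epsilon_t\mid U\sim \mathcal N(0,\sigma^2),\qquad U\sim F,
\end{equation}
with $\beta_t=(\beta_{t0},\beta_{t1})^T$ and $\sigma^2>0$. Write $\theta=(\lambda_0,\lambda_1,\beta_0,\beta_1,\sigma^2)$. Principal ignorability means $\beta_{01}=\beta_{10}=0$. We call a violation \emph{two-sided} if both coefficients are nonzero, and \emph{one-sided} if exactly one is. Theorem 1 of \cite{WA} takes $F$ to be normal, with $\theta$ and the margins of $F$ known. We let $F$ be any distribution with finite nonsingular covariance.

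In \cite{WA}, covariates $X$ shift both coordinates of $U$ by $\alpha^TX$ and add $\gamma^TX$ to the outcome. Regressions within the arms identify $\alpha$ and $\gamma+(\beta_{t0}+\beta_{t1})\alpha$, and subtracting these covariate effects gives (\ref{eq:model}). Our sufficient conditions for identification therefore carry over. Our exact regions refer to the model without covariates, or to each covariate level separately. Sharing parameters between levels can only shrink them.

\section{Identifying $\rho$ with an unknown outcome model}

\subsection{Symmetries of the principal strata}

The margins of $F$ are identified, so we may standardize each $S(t)$ to have mean zero and variance one. Let $Z$ be a linear transformation of $U$ with identity covariance. Then
\begin{equation}\label{eq:white}
S(t)=a_t^TZ,\qquad Y(t)=m_t+c_tS(t)+R_t,\qquad R_t=b_t^TZ+\epsilon_t,
\end{equation}
where $|a_t|=1$, $a_t^Tb_t=0$ and $\rho=a_0^Ta_1$. Here $R_t$ is the least squares residual in arm $t$. The coefficients $m_t,c_t$ and the residual variance
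\[
v_t=\Var(R_t)=|b_t|^2+\sigma^2
\]
are identified. Since $|b_t|^2=(1-\rho^2)\beta_{t,1-t}^2$, ignorability holds in arm $t$ exactly when $b_t=0$. We label the arms so that $v_1\ge v_0$. Thus a violation means $b_1\ne0$, and it is two-sided when also $b_0\ne0$.

Divide the characteristic function of $Z$ by that of a standard normal vector:
\[
N(\xi)=E(e^{i\xi^TZ})\,e^{|\xi|^2/2}.
\]
Then $N(\xi)=1+o(|\xi|^2)$ at the origin, and $F$ is normal exactly when $N\equiv1$. The remaining information in arm $t$ is
\begin{equation}\label{eq:obs}
E\exp\{ixS(t)+iyR_t\}=N(xa_t+yb_t)\exp\{-(x^2+v_ty^2)/2\}.
\end{equation}
Define two groups,
\[
G=\{M\in GL_2(\R):N(M\xi)=N(\xi)\text{ for all }\xi\},\qquad H=G\cap O(2).
\]
The group $H$ consists of the matrices with $M^TZ\eqd Z$, so it represents the affine symmetries of $F$. The group $G$ also contains maps that preserve the distribution up to a normal factor. The distribution $F$ is \emph{elliptical} if $H$ contains all rotations. We call it \emph{one-factor} if $N$ is a function of a single linear form. This means that, in some orthonormal basis, $Z$ has independent coordinates and one of them is normal.

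\begin{assumption}\label{as:reg}
$F$ is not one-factor, and either $v_0\ne v_1$ or $G=H$.
\end{assumption}

The assumption holds for every bounded $F$. More generally, it holds if no nontrivial linear combination of $S(0)$ and $S(1)$ has a characteristic function decaying at a normal rate (Lemma \ref{lem:rough}). We remove it in Section \ref{sec:remaining}.

\subsection{The identification region}

\begin{theorem}\label{thm:main}
In model (\ref{eq:model}) with $\theta$ and $F$ unknown, suppose that principal ignorability fails and Assumption \ref{as:reg} holds. Then $\sigma^2$ is identified, and the following statements hold.
\begin{enumerate}
\item[(a)] If the violation is two-sided, the values equivalent to $(\theta,F)$ correspond one-to-one to the matrices $M\in H$ with $Ma_0\ne\pm a_1$. The identification region of $\rho$ is
\[
\{a_1^TMa_0:M\in H\}\cap(-1,1).
\]
\item[(b)] If the violation is one-sided, they correspond one-to-one to the vectors $a\ne\pm a_1$ with $a^TZ\eqd S(0)$. The identification region of $\rho$ is
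\[
\{a_1^Ta:a^TZ\eqd S(0)\}\cap(-1,1).
\]
\item[(c)] The region is $(-1,1)$ if $F$ is elliptical. Otherwise it is finite, provided in case (b) that the distribution of $S(0)$ has all moments and is determined by them.
\end{enumerate}
\end{theorem}

The equivalent values are obtained from (\ref{eq:white}) by replacing $(a_0,b_0)$ with $(Ma_0,Mb_0)$ in case (a), or with $(a,0)$ in case (b). This also gives the exact region of every principal causal effect. The whole parameter is identified if and only if $M=I$, respectively $a=a_0$, is the only admissible choice.

Nonnormality alone is not enough, since bivariate $t$ strata leave $\rho$ completely undetermined. Central symmetry prevents $\rho$ from being distinguished from $-\rho$. Exchangeability by itself is harmless, because the symmetry that swaps the coordinates sends $a_0$ to $a_1$. A reflection fixing $a_0$ changes the outcome coefficients and preserves $\rho$; this is a linear instance of the invariance in Theorem 3 of \cite{WA}.

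\begin{corollary}\label{cor}
The pair $(\theta,F)$, and with it $\rho$ and all principal causal effects, is identified in each of the following cases.
\begin{enumerate}
\item[(a)] The violation is two-sided, $v_0\ne v_1$, and $W=Z_1+iZ_2$ has finite third moments with
\[
\operatorname{Im}\big[E(W^3)\,\{E(\overline W|W|^2)\}^3\big]\ne0.
\]
\item[(b)] The violation is two-sided, the convex hull of the support of $F$ is a bounded rectangle with sides parallel to the axes, and neither margin is symmetric.
\item[(c)] Principal ignorability fails, $S$ is binary, all four strata have positive probability, and $P\{S(t)=1\}\ne1/2$ for $t=0,1$.
\end{enumerate}
\end{corollary}

The moment condition in (a) excludes only a hypersurface of third moments. Part (b) covers compliance proportions with skewed margins and any copula of full support. Part (c) sharpens Appendix C of \cite{WA}, which recovers $|\beta_{01}|$ and $|\beta_{10}|$ given the association and regards their signs as unidentified. The signs and the association are in fact identified under the conditions of (c).

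\subsection{Posterior consistency and rates}

In this subsection we use the original scale of $S$ and mark true values by an asterisk. Fix a compact set $\Theta$ of values of $\theta$ and a constant $C_0$, and let
\[
\K=\{(\theta,F):\theta\in\Theta,\ E_F|U|^4\le C_0\}
\]
contain the truth. We give $F$ the weak topology. Here we allow singular $F$, and set $\rho=0$ if a margin is degenerate. Write $P_{\theta,F}$ for the distribution of one observation and $P^*$ for its true value.

\begin{theorem}\label{thm:post}
Suppose that principal ignorability fails. Let $\Pi$ be a prior on $\K$ under which the distributions $F$ have a common dominating measure, and suppose that
\[
\Pi\{|\theta-\theta^*|<\eta,\ \mathrm{KL}(F^*,F)<\eta\}>0\quad\text{for all }\eta>0.
\]
Then $\Pi(O\mid\mathcal D)\to1$ almost surely for every open $O\subset\K$ containing all points equivalent to the truth. In particular, the posterior of $\rho$ is consistent whenever $\rho$ is identified in model (\ref{eq:model}).
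\end{theorem}

Identification is also necessary, since no procedure is consistent at two equivalent points with different correlations. If $\Theta$ is a single point, deconvolution in arm 1 determines $F$. The theorem then gives consistency in the setting of \cite{WA}, with the strata no longer required to be normal.

The next result extends the parametric rate in Theorem 2 of \cite{WA} to an unknown outcome model. Let $d_H$ denote Hellinger distance.

\begin{theorem}\label{thm:rate}
Suppose that the violation is two-sided, $G$ is finite, and $\theta$ is identified. There is a constant $C$ such that
\[
|\theta-\theta^*|+|\rho-\rho^*|\le C\,d_H(P_{\theta,F},P^*)\qquad\text{on }\K.
\]
Hence the posterior of $(\theta,\rho)$ contracts at least as fast as the posterior of the observed distribution does in $d_H$. There is also an estimator of $(\theta,\rho)$, using no model for $F$ beyond $\K$, whose error is $O_P(n^{-1/2})$.
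\end{theorem}

\section{Partial identification in the remaining cases}\label{sec:remaining}

If $F$ is normal, (\ref{eq:obs}) contains nothing beyond $v_0$ and $v_1$. Every correlation in $(-1,1)$ is then compatible with the data. The following theorem covers all other distributions. For $s<v_1$, define the positive definite matrix
\[
Q_s=I+(\sigma^2-s)\,b_1b_1^T/|b_1|^4 .
\]

\begin{theorem}\label{thm:exact}
Suppose that principal ignorability fails and $F$ is not normal. The values equivalent to $(\theta,F)$ correspond one-to-one to the triples $(s,a,b)\in(0,v_1)\times\R^2\times\R^2$ such that
\begin{enumerate}
\item[(i)] $N(\xi)\exp(-\xi^TQ_s\xi/2)$ is a characteristic function;
\item[(ii)] $N(xa+yb)=N(xa_0+yb_0)$ for all real $x,y$;
\item[(iii)] $a^TQ_sa=1$, $a^TQ_sb=0$ and $b^TQ_sb=v_0-s$;
\item[(iv)] $a\ne\pm a_1$.
\end{enumerate}
The value attached to $(s,a,b)$ has error variance $s$ and correlation $a_1^Ta$.
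\end{theorem}

Condition (i) is automatic for $s\le\sigma^2$. The substantive question is how many solutions (ii) can have, and this depends on the structure of $G$.

\begin{theorem}\label{thm:class}
Under the conditions of Theorem \ref{thm:exact}:
\begin{enumerate}
\item[(a)] $G$ is infinite if and only if $N$ is a function of one linear form or of one quadratic form.
\item[(b)] If the violation is two-sided and $G$ is finite, there are at most $|G|$ equivalent values.
\item[(c)] If $N$ is a function of $w^T\xi$, there are infinitely many equivalent values if and only if $v_0=v_1$ and $|w^Ta_0|=|w^Ta_1|$.
\end{enumerate}
\end{theorem}

Both definite and indefinite forms occur in (a). An elliptical vector plus an independent normal vector gives a definite form. A mixture of centered normal distributions with unit variances and a random correlation gives an indefinite one. An example of a continuum in (c) is a common nonnormal factor plus independent normal disturbances of equal variance, with $|\beta_{01}|=|\beta_{10}|$.

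\section{Extensions to unknown error distributions}

We now assume only that each $\epsilon_t$ is independent of $U$, with mean zero and finite variance. Competing parameter values range over the same enlarged model. For a common error distribution, $\sigma^2$ still denotes its variance. If $U$ is sub-Gaussian, meaning $E\exp(c|U|^2)<\infty$ for some $c>0$, then $N$ extends to an entire function on $\C^2$.

\begin{theorem}\label{thm:lines}
Let the two errors have a common unknown distribution. Suppose that $U$ is sub-Gaussian and that $N$ vanishes identically on no line $\{\zeta+ze:z\in\C\}$ with $\zeta\in\C^2$ and $e\in\R^2\setminus\{0\}$. If principal ignorability fails and Assumption \ref{as:reg} holds, then the error distribution is identified and all conclusions of Theorem \ref{thm:main} remain true.
\end{theorem}

The condition on lines says that $E\{\exp(i\zeta^TZ)\mid e^TZ\}$ is never almost surely zero, which is a weak form of completeness. It holds for a finite normal mixture in which one covariance matrix strictly dominates the others, since that component dominates as $z\to i\infty$. For strata that fill a rectangle, dependence alone suffices, and the arms may have different errors.

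\begin{theorem}\label{thm:rect}
Let the two errors have separate unknown distributions. Suppose that the violation is two-sided and that the convex hull of the support of $F$ is a bounded rectangle with sides parallel to the axes.
\begin{enumerate}
\item[(a)] If $S(0)$ and $S(1)$ are dependent, then $\beta_{00}$, $\beta_{11}$, $|\beta_{01}|$, $|\beta_{10}|$ and $|\rho|$ are identified. If the signs of $\beta_{01}$ and $\beta_{10}$ are known, then $F$, all coefficients and both error distributions are identified.
\item[(b)] If they are independent, every nonsingular coupling of the two margins is compatible with the data.
\end{enumerate}
\end{theorem}

The same sign assumption of \cite{WA} gives $\beta_{t,1-t}$ the sign of $\beta_{tt}$. For normal strata it only narrows the identification region. Under the conditions of (a) it yields point identification, because $\beta_{tt}$ is identified.

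\section{Discussion}

A linear outcome model can reveal the association between principal strata without any of its coefficients being known. Whether it does so depends on the symmetries of the strata distribution. Normal strata have the largest possible group $G$, which explains the negative conclusions reached for them.

These results rely on linearity and on independence of the errors from the strata. The information comes from features beyond second moments, so estimation should be expected to be difficult near elliptical distributions or near principal ignorability; the constant in Theorem \ref{thm:rate} depends on the truth. Our posterior results use a compact parameter space, and we have not proved a Bernstein--von Mises theorem or rates for one-sided violations. For errors of unknown distribution, a classification covering every $F$ remains open.

\appendix
\section{Proofs}

Primes denote quantities belonging to a competing parameter value.

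\subsection{Proof of Theorem \ref{thm:exact}}

Let $(\theta',F')$ be equivalent to $(\theta,F)$ and put $s=\sigma'^2$. By (\ref{eq:obs}),
\begin{equation}\label{eq:equiv}
N'(xa_t'+yb_t')=N(xa_t+yb_t),\qquad |b_t'|^2=v_t-s,\qquad t=0,1.
\end{equation}
Suppose that $b_1'=0$. Then $s=v_1\ge v_0\ge s$, so $b_0'=0$ and $|b_0|=|b_1|>0$. By (\ref{eq:equiv}), $N$ is invariant under translations along both $b_0$ and $b_1$. These vectors are linearly independent, so $N\equiv1$, a contradiction.

Thus $s<v_1$, and there is a unique invertible $L$ with $La_1'=a_1$ and $Lb_1'=b_1$. Equation (\ref{eq:equiv}) for $t=1$ gives $N'=N\circ L$. Put $a=La_0'$ and $b=Lb_0'$. Then (\ref{eq:equiv}) for $t=0$ is (ii).

We have $Q_sa_1=a_1$ and $b_1^TQ_sb_1=v_1-s$. Comparing inner products on the basis $a_1',b_1'$ shows that $L^TQ_sL=I$. This gives (iii) and $\rho'=a^TQ_sa_1=a^Ta_1$. Nonsingularity of $F'$ gives (iv). Finally, $\tilde Z=L^{-T}Z'$ has the characteristic function in (i), and
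\begin{equation}\label{eq:alt}
S'(0)=a^T\tilde Z,\quad S'(1)=a_1^T\tilde Z,\quad R_0'=b^T\tilde Z+\epsilon_0',\quad R_1'=b_1^T\tilde Z+\epsilon_1'.
\end{equation}
The triple does not depend on the choice of $Z'$, because an orthogonal change of $Z'$ is absorbed by $L$.

Conversely, take a triple satisfying (i)--(iv), and let $\tilde Z$ have the characteristic function in (i). Its expansion at zero shows that $\tilde Z$ has mean zero and covariance $Q_s$. Use (\ref{eq:alt}) with independent $\mathcal N(0,s)$ errors, and set $Y'(t)=m_t+c_tS'(t)+R_t'$. By (iii) and (iv), $a$ and $a_1$ are linearly independent. Hence $\tilde Z$ is a linear function of $U'$, and we have a member of model (\ref{eq:model}). By (ii) and (iii) it reproduces (\ref{eq:obs}) in both arms. The two constructions are inverse to each other. \qed

\subsection{Two lemmas on the group $G$}

\begin{lemma}\label{lem:rigid}
Let $M\in G$ and suppose that $\{M^k:k\in\mathbb Z\}$ is unbounded. Then either $F$ is one-factor, or $|\det M|=1$ and $N$ is a function of an indefinite quadratic form. Consequently, if $F$ is not one-factor, every $M\in G$ has $|\det M|=1$.
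\end{lemma}

\begin{proof}
We use two facts. First, if $M^k\xi\to0$ as $k\to\infty$ or as $k\to-\infty$, then $N(\xi)=1$ by continuity. Second, suppose that $|e|=1$ and $N=1$ on $\R e$. Then $e^TZ$ is standard normal. For real $\zeta$, the function $x\mapsto N(xe+\zeta)$ therefore extends to an entire function, and
\begin{equation}\label{eq:ridge}
|N(xe+\zeta)|\le e^{(\operatorname{Im}x)^2/2}\,e^{\{|(\operatorname{Re}x)e+\zeta|^2-(\operatorname{Im}x)^2\}/2}
=e^{|(\operatorname{Re}x)e+\zeta|^2/2}.
\end{equation}

If both eigenvalues of $M$ lie strictly inside the unit circle, or both lie strictly outside it, then $N\equiv1$. Nonreal eigenvalues on the circle give bounded powers. We may therefore assume that the eigenvalues are real. Replacing $M$ by $M^2$ or $M^{-2}$ leaves three cases.

\emph{Eigenvalues $1$ and $\mu\in(0,1)$.} For corresponding eigenvectors $e,f$, we have $N(xe+yf)=N(xe+\mu^kyf)\to N(xe)$. So $F$ is one-factor.

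\emph{A Jordan block with eigenvalue $1$.} Choose $e,f$ with $|e|=1$, $Me=e$ and $Mf=f+e$. For $y\ne0$, the function $x\mapsto N(xe+yf)$ has period $y$. Reducing $x$ modulo $y$ and letting $y\to0$ gives $N(xe)=1$. By (\ref{eq:ridge}) and periodicity, $x\mapsto N(xe+yf)$ is a bounded entire function for each $y\neq0$, hence constant. Again $F$ is one-factor.

\emph{Eigenvalues $0<\mu<1<\nu$.} Let $e,f$ be corresponding unit eigenvectors. Then $N=1$ on $\R e$ and on $\R f$, so $e^TZ$ and $f^TZ$ are both standard normal. Thus $g(x,y)=N(xe+yf)$ is entire and satisfies
\[
|g(x,y)|\le\exp\{C(1+|x|^2+|y|^2)\}.
\]
Since $g(\mu x,\nu y)=g(x,y)$, its Taylor series contains only monomials $x^jy^k$ with $\mu^j\nu^k=1$. Either $g\equiv1$, or $g(x,y)=q(x^jy^k)$ for an entire function $q$ and coprime positive integers $j,k$ with $\mu^j\nu^k=1$. If $j=k=1$, then $\mu\nu=1$ and the second alternative of the lemma holds.

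Otherwise $j+k\ge3$. Taking $x=y$ shows that $q$ has order at most $2/3$. By (\ref{eq:ridge}), $|g(ir,y)|\le e^{y^2/2}$ for real $r,y$. As $j$ and $k$ are not both even, we can let $y\to0$ while $r^jy^k$ is held at any given real number. Hence $|q|\le1$ on the line $i^j\R$. By the Phragm\'en--Lindel\"of principle, an entire function of order less than one that is bounded on a line is constant. Thus $N\equiv1$.

The last assertion follows because a matrix whose positive and negative powers are bounded has determinant $\pm1$.
\end{proof}

\begin{lemma}\label{lem:rough}
Suppose that there are no $\xi\ne0$ and $c>0$ for which $E(e^{ir\xi^TZ})=O(e^{-cr^2})$ as $r\to\infty$. Then $G=H$ and $F$ is not one-factor. This applies to every bounded $F$.
\end{lemma}

\begin{proof}
A one-factor distribution has a normal projection, so it is excluded. If $M\in G$ is not orthogonal, then after inverting $M$ if necessary there is $\xi$ with $|M\xi|<|\xi|$. Invariance of $N$ gives
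\[
|E(e^{ir\xi^TZ})|\le\exp\{-r^2(|\xi|^2-|M\xi|^2)/2\},
\]
a contradiction. Finally, a characteristic function with such decay has a real analytic density, which cannot have bounded support.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $(s,a,b)$ satisfy (ii)--(iv) of Theorem \ref{thm:exact}. By (iii), either $b=0$ or $a,b$ are linearly independent.

Suppose first that the violation is two-sided. If $b=0$, then (ii) makes $F$ one-factor. So $b\ne0$, and the matrix defined by $Ma_0=a$ and $Mb_0=b$ belongs to $G$. Taking the Gram determinant in (iii), and using $\det Q_s=(v_1-s)/|b_1|^2$, gives
\[
(\det M)^2=\frac{|b_1|^2(v_0-s)}{|b_0|^2(v_1-s)}.
\]
By Lemma \ref{lem:rigid} the left side is one. Since $v_t=|b_t|^2+\sigma^2$, it follows that $(\sigma^2-s)(v_1-v_0)=0$. Thus $s=\sigma^2$ if $v_0\ne v_1$.

If instead $G=H$, then $|a|=1$, and the first equation of (iii) becomes $(\sigma^2-s)(a^Tb_1)^2=0$. Condition (iv) gives $a^Tb_1\ne0$, so again $s=\sigma^2$. In either case $Q_s=I$, and (iii) says that $M$ is orthogonal. Conversely, every $M\in H$ with $Ma_0\ne\pm a_1$ gives a solution of (i)--(iv). This proves (a).

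Now let $b_0=0$. Condition (ii) reads $N(xa+yb)=N(xa_0)$, so $b\ne0$ would make $F$ one-factor. Hence $b=0$ and $s=v_0=\sigma^2$. Conditions (ii) and (iii) then say exactly that $a^TZ\eqd S(0)$. This proves (b).

If $F$ is elliptical, both regions equal $(-1,1)$. Otherwise $H$ is a closed subgroup of $O(2)$ that does not contain $SO(2)$, so it is finite. This settles the two-sided case of (c).

In the one-sided case, suppose that infinitely many unit vectors satisfy $a^TZ\eqd S(0)$. Two of them are linearly independent, so $Z$ has all moments. Each trigonometric polynomial $a\mapsto E(a^TZ)^k$ takes one value at infinitely many points of the circle, and is therefore constant. By moment determinacy, all unit projections of $Z$ have the same distribution. Hence $F$ is elliptical. \qed

\subsection{Proof of Corollary \ref{cor}}

(a) The condition implies $E(\overline W|W|^2)\ne0$, which rules out every nontrivial rotation in $H$. A reflection conjugates the product in the condition, so reflections are ruled out too. Thus $H=\{I\}$. A one-factor distribution is invariant under changing the sign of its normal coordinate, so $F$ is not one-factor. Theorem \ref{thm:main}(a) applies.

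(b) Assumption \ref{as:reg} holds by Lemma \ref{lem:rough}. Every $M\in H$ preserves the convex hull of the support of $Z$, and so permutes its edge normals $\pm a_0,\pm a_1$. If $Ma_0\ne\pm a_1$, then $Ma_t=\pm a_t$ for both $t$. A minus sign would make $S(t)$ symmetric. Hence $M=I$.

(c) The two-sided case follows from (b). In the one-sided case, $a^TZ$ must take two values. A linear combination of $S(0)$ and $S(1)$ with both coefficients nonzero takes at least three. So $a=\pm a_0$ when $a\ne\pm a_1$, and asymmetry of $S(0)$ excludes $-a_0$. \qed

\subsection{Proof of Theorem \ref{thm:class}}

(a) The stabilizer of a linear or quadratic form is infinite, which proves one direction. For the other, suppose that $G$ is infinite and $N$ has neither form. By Lemma \ref{lem:rigid}, every element of $G$ has bounded powers. The closed subgroup $G_+$ of elements with determinant one then has index at most two, and is infinite.

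Take $A\in G_+$ other than $\pm I$. In suitable coordinates it is a rotation through an angle $\omega$ with $\sin\omega\ne0$. In these coordinates, every $B\in G_+$ satisfies
\[
\tr(ABA^{-1}B^{-1})=2+\sin^2\omega\,\{\tr(B^TB)-2\}.
\]
The commutator has bounded powers, so its trace is at most two. Hence $\tr(B^TB)\le2$, which together with $\det B=1$ makes $B$ a rotation. Thus $G_+$ is the full rotation group in these coordinates. Then $N$ is a function of a definite quadratic form, a contradiction.

(b) By (a), $F$ is not one-factor. As in the proof of Theorem \ref{thm:main}, every solution has $(a,b)=(Ma_0,Mb_0)$ for some $M\in G$. Conditions (iii) and (iv) imply $a^Tb_1\ne0$, so the equation $a^TQ_sa=1$ determines $s$.

(c) Write $N(\xi)=g(w^T\xi)$ with $|w|=1$, and put $p_t=w^Ta_t$ and $q_t=w^Tb_t$. The function $g$ is continuous and nonconstant. If $g\circ\ell=g\circ\ell'$ for linear forms $\ell,\ell'$, then $\ell'=\pm\ell$. Indeed, independent forms would make $g$ constant, and so would an identity $g(x)=g(\kappa x)$ with $|\kappa|<1$. Therefore (ii) is equivalent to
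\[
(w^Ta,w^Tb)=\pm(p_0,q_0).
\]
For each $s$, this and (iii) leave finitely many pairs $(a,b)$.

Condition (iii) requires $s\le v_0$. For $s<v_0$, evaluate $w^TQ_s^{-1}w$ in the two $Q_s$-orthogonal bases $(a,b)$ and $(a_1,b_1)$. This gives
\[
p_0^2+\frac{q_0^2}{v_0-s}=p_1^2+\frac{q_1^2}{v_1-s}.
\]
If infinitely many $s$ occur, this is an identity of rational functions. Then $p_0^2=p_1^2$. Because $a_0\ne\pm a_1$, this common value is neither zero nor one. Hence $q_1\ne0$, and comparing poles gives $v_0=v_1$.

Conversely, suppose that $v_0=v_1$ and $p_0^2=p_1^2$. Then $q_0^2=q_1^2$, since $q_t^2=|b_t|^2(1-p_t^2)$. For any $s\in(0,\sigma^2]$, let $J$ be the $Q_s$-orthogonal reflection with $w^TJ=w^T$. Take $a=\pm Ja_1$ and $b=\pm Jb_1$, choosing the signs so that $(w^Ta,w^Tb)=(p_0,q_0)$. Conditions (i)--(iii) hold. The eigenvectors of $J$ are proportional to $Q_s^{-1}w$ or orthogonal to $w$. As $Q_sa_1=a_1$ and $0<p_1^2<1$, the vector $a_1$ is not among them. So (iv) holds as well. \qed

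\subsection{Proof of Theorem \ref{thm:post}}

We use Schwartz's theorem \cite{Sc,GV}: in a dominated model, if the prior charges every Kullback--Leibler neighborhood of $P^*$, then the posterior probability of each weak neighborhood of $P^*$ tends to one almost surely.

The divergence between the distributions of $(T,U,Y)$ is $\mathrm{KL}(F^*,F)$ plus an average, under the truth, of divergences between normal outcome distributions. This average depends only on $\theta$ and tends to zero as $\theta\to\theta^*$, because $F^*$ has second moments. Passing to the observed data cannot increase the divergence. So Schwartz's theorem applies.

The set $\K$ is compact and $(\theta,F)\mapsto P_{\theta,F}$ is weakly continuous. The image of $\K\setminus O$ is therefore compact and does not contain $P^*$. Its complement is a weak neighborhood of $P^*$, which proves the first assertion.

If $\rho$ is identified, $F^*$ is not normal. No singular $F'$ is then equivalent to the truth. Indeed, such an $F'$ would have $R_t'=\epsilon_t'$ in both arms, and the first paragraph of the proof of Theorem \ref{thm:exact} would force $F^*$ to be normal. The fourth moment bound makes second moments continuous on $\K$. Hence $\rho$ is continuous near the equivalent points and equals $\rho^*$ at them. \qed

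\subsection{Proof of Theorem \ref{thm:rate}}

Let $\Phi_t^P$ be the characteristic function of $(S(T),Y(T))$ given $T=t$ under $P$, and set
\[
d(P,P')=\sum_{t=0}^1\sum_{k\ge1}2^{-k}\sup_{|z|\le k}|\Phi_t^P(z)-\Phi_t^{P'}(z)|.
\]
The treatment probabilities are fixed, so $d\le Cd_H$ on the model. We first show that
\begin{equation}\label{eq:inverse}
|\theta-\theta^*|\le C\,d(P_{\theta,F},P^*)\qquad\text{on }\K.
\end{equation}

Write $\xi=(\xi_0,\xi_1)^T$, and let $B_t$ have columns $e_t$ and $\beta_t$, where $e_0,e_1$ is the standard basis. It is invertible for $\theta$ near $\theta^*$. With $y_t=\xi_{1-t}/\beta_{t,1-t}$, define
\[
\Psi_t(\xi;\theta,P)=\Phi_t^P(B_t^{-1}\xi)\exp(-i\lambda_ty_t+\sigma^2y_t^2/2).
\]
At $P=P_{\theta,F}$, both $\Psi_0$ and $\Psi_1$ equal the characteristic function of $F$. Put $D_\theta=\Psi_0(\cdot\,;\theta,P^*)-\Psi_1(\cdot\,;\theta,P^*)$. For every $R$ and all $\theta$ near $\theta^*$, it follows that
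\begin{equation}\label{eq:Dbound}
\sup_{|\xi|\le R}|D_\theta(\xi)|\le C_R\,d(P_{\theta,F},P^*).
\end{equation}

Let $\varphi$ be the characteristic function of $F^*$. We have $D_{\theta^*}=0$, and $D_\theta$ is differentiable in $\theta$ uniformly on bounded sets of $\xi$. Its derivative at $\theta^*$ in a direction $(\dot\lambda_0,\dot\lambda_1,\dot\beta_0,\dot\beta_1,\dot\tau)$, where $\tau=\sigma^2$, is
\[
\nabla\varphi(\xi)^TA\xi+\pi(\xi)\varphi(\xi),
\]
where
\[
A\xi=y_1\dot\beta_1-y_0\dot\beta_0,\qquad
\pi(\xi)=i(\dot\lambda_1y_1-\dot\lambda_0y_0)+\dot\tau(y_0^2-y_1^2)/2 .
\]
Suppose that this derivative vanishes for all $\xi$. Integrating along $r\mapsto e^{rA}\xi$ shows that $\varphi(e^{rA}\xi)$ equals $\varphi(\xi)$ times the exponential of a polynomial in $\xi$ of degree at most two. After centering and whitening, this reads $N(M_r\xi)=N(\xi)\exp\{\pi_r(\xi)\}$. Here $M_r$ is conjugate to $e^{rA}$ by a fixed matrix, and $\pi_r$ is a polynomial of degree at most two vanishing at zero.

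Since $N=1+o(|\xi|^2)$, we get $\pi_r=0$ and $M_r\in G$. As $G$ is finite, $A=0$, and thus $\dot\beta_0=\dot\beta_1=0$. Then $\pi=0$, so the remaining components of the direction vanish too.

The derivative is therefore injective. By finite dimensionality it remains injective when $\xi$ is restricted to a large enough ball. Together with (\ref{eq:Dbound}), this proves (\ref{eq:inverse}) near $\theta^*$. Elsewhere on $\K$, the distance $d(P_{\theta,F},P^*)$ is bounded away from zero by compactness and identification; singular $F$ are excluded as in the preceding proof. This proves (\ref{eq:inverse}).

The identity
\begin{equation}\label{eq:cov}
\Cov\{S(0),Y(0)\}=\beta_{00}\Var\{S(0)\}+\beta_{01}\Cov\{S(0),S(1)\}
\end{equation}
expresses $\rho$, near the truth, as a smooth function of $\theta$ and of observed moments of order at most two. These moments are Lipschitz in $d_H$ on $\K$. Indeed, Cauchy--Schwarz gives $|E_Pf-E_{P'}f|\le Cd_H(P,P')(E_Pf^2+E_{P'}f^2)^{1/2}$, and fourth moments are bounded. This gives the bound for $\rho$ when $d_H$ is small. Otherwise the bound is trivial, as $|\rho|\le1$.

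Finally, let $P_n$ be the empirical distribution, and let $(\hat\theta,\hat F)$ minimize $d(P_{\theta,F},P_n)$ over $\K$. On a unit square,
\[
\sup|f|\le\int(|f|+|\partial_xf|+|\partial_yf|+|\partial_x\partial_yf|).
\]
Apply this to $f=\Phi_t^{P_n}-\Phi_t^{P^*}$, conditionally on the arm size $n_t$. Each integrand has expectation $O(n_t^{-1/2})$, uniformly in $(x,y)$. Covering the ball of radius $k$ by $O(k^2)$ squares gives $d(P_n,P^*)=O_P(n^{-1/2})$. Since $d(P_{\hat\theta,\hat F},P^*)\le2d(P_n,P^*)$, inequality (\ref{eq:inverse}) gives the rate for $\hat\theta$. Substituting $\hat\theta$ and sample moments in (\ref{eq:cov}) gives the rate for $\rho$. \qed

\subsection{Proof of Theorem \ref{thm:lines}}

Put $A_t(x,y)=N(xa_t+yb_t)$ and $\psi(y)=E(e^{iy\epsilon_t})e^{\sigma^2y^2/2}$. An equivalent parameter value satisfies
\[
A_t(x,y)\psi(y)=A_t'(x,y)\psi'(y)\qquad\text{for real }x,y.
\]
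Since $F'$ has the same margins as $F$, it is sub-Gaussian. Thus $A_t$ and $A_t'$ are entire of order at most two. Near zero, $\chi=\psi/\psi'$ equals $A_t'(0,\cdot)/A_t(0,\cdot)$ for both $t$. It therefore extends meromorphically to $\C$, and $A_t'(x,y)=\chi(y)A_t(x,y)$ on $\C^2$.

A pole of $\chi$ at $z$ would force $A_1(\cdot,z)\equiv0$, contrary to the condition on lines. So $\chi$ is entire.

Suppose that $\chi(z)=0$. Then $N'(zb_t')=0$, so $b_t'\ne0$ for both $t$. Also $N'$ vanishes on the line $\{xa_0'+zb_0':x\in\C\}$. Write the points of this line as $x_1a_1'+y_1b_1'$. The coordinate $y_1$ is a nonconstant affine function of $x$, because $a_0'$ and $a_1'$ are independent. Hence $\chi(y_1)$ has only isolated zeros along the line. The identity $A_1'=\chi A_1$ now makes $N(x_1a_1+y_1b_1)$ vanish along a line with real direction, a contradiction.

Thus $\chi$ is entire and has no zeros. As an entire quotient of functions of order at most two, it has order at most two. By Hadamard's theorem it is the exponential of a polynomial of degree at most two. Since $\chi(y)=1+o(y^2)$, we have $\chi\equiv1$.

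This establishes (\ref{eq:equiv}). The derivation of (ii)--(iv) from (\ref{eq:equiv}), and their solution in the proof of Theorem \ref{thm:main}, did not use normality of the errors. So $\sigma'^2=\sigma^2$, and only the values listed in Theorem \ref{thm:main} can occur. All of them do occur, with the error distribution unchanged. Finally, $\psi=\psi'$ away from the isolated real zeros of $A_1(0,\cdot)$, and hence everywhere. \qed

\subsection{Proof of Theorem \ref{thm:rect}}

For (b), absorb $\beta_{t,1-t}S(1-t)$ into the intercept and the error. The new error is independent of $S(t)$. The observed distribution is then that of a model satisfying principal ignorability, with any coupling of the margins.

For (a), rescale the rectangle to $[-1,1]^2$ and put
\[
\Lambda(x,y)=\log E\exp\{xS(0)+yS(1)\}.
\]
Then $\Lambda(rx,ry)/r\to|x|+|y|$ as $r\to\infty$. A competing $F'$ has the same margins, so it is bounded. The corresponding limit for $\Lambda'$ is the support function $h'$ of the convex hull of its support.

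Near the origin, divide the observed characteristic function in arm 0 by its value at $x=0$. This removes the error distribution. Analytic continuation then shows that
\begin{equation}\label{eq:mgf}
\Lambda(x+\beta_{00}y,\beta_{01}y)-\Lambda'(x+\beta_{00}'y,\beta_{01}'y)\quad\text{depends only on }y .
\end{equation}
Arm 1 gives the analogous statement.

If $\beta_{01}'=0$, put $\kappa=\beta_{00}-\beta_{00}'$. Then $\Lambda(x+\kappa y,\beta_{01}y)-\Lambda(x,0)$ depends only on $y$. Passing to the limit shows that $|x+\kappa y|-|x|$ does too, so $\kappa=0$. Hence $\Lambda$ is additive and the two intermediates are independent. This is excluded, so $\beta_{01}'\ne0$. Similarly $\beta_{10}'\ne0$.

Put $r_t=\beta_{t,1-t}/\beta_{t,1-t}'$ and $\kappa_t=(\beta_{tt}-\beta_{tt}')/\beta_{t,1-t}'$. Statement (\ref{eq:mgf}) and its analogue give functions $g_0,g_1$ with
\begin{equation}\label{eq:two}
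\Lambda'(x,y)=\Lambda(x+\kappa_0y,r_0y)+g_0(y)=\Lambda(r_1x,y+\kappa_1x)+g_1(x).
\end{equation}
In the limit,
\[
h'(x,y)=|x+\kappa_0y|+\tilde g_0(y)=|y+\kappa_1x|+\tilde g_1(x),
\]
where each $\tilde g_t$ is positively homogeneous, and so linear on either side of zero. If some $\kappa_t\ne0$, one expression has a kink off the axes. The other must have the same kink, which forces $|x+\kappa_0y|\equiv|y+\kappa_1x|$. Then $\tilde g_0=\tilde g_1=0$, and $h'$ is the support function of a segment. This contradicts nonsingularity of $F'$. Thus $\kappa_0=\kappa_1=0$, which identifies $\beta_{00}$ and $\beta_{11}$.

Let $\Gamma(x,y)=\Lambda(x,y)-\Lambda(x,0)-\Lambda(0,y)$. By (\ref{eq:two}),
\[
\Gamma'(x,y)=\Gamma(x,r_0y)=\Gamma(r_1x,y).
\]
Both partial derivatives of $\Lambda$ are bounded by one, so $|\Gamma(x,y)|\le2\min(|x|,|y|)$. If $|r_0|\ne1$ or $|r_1|\ne1$, iterate $\Gamma(x,y)=\Gamma(r_1x,y/r_0)$ forward or backward so that one coordinate tends to zero. This gives $\Gamma\equiv0$, which is independence. Hence $|r_0|=|r_1|=1$. Differentiating in both variables at the origin gives $\rho'=r_0\rho$.

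If the signs are known, then $r_0=r_1=1$. So $\Gamma'=\Gamma$, and equality of the margins gives $F'=F$. The means determine the intercepts. Each error characteristic function is obtained by dividing that of $Y(t)$ by that of $\lambda_t+\beta_t^TU$, whose real zeros are isolated. \qed

\end{document}
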